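\documentclass[twoside]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\der}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\To}{\longrightarrow}
\newcommand{\ho}{\operatorname{Ho}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sym}{\operatorname{Sym}}
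\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Rational monoidal derivators]{Models for rational monoidal derivators\\ and the ring structure of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a symmetric tensor product on the derivator of a rational stable presentable $\infty$-category comes from a unique symmetric monoidal $\infty$-category, provided that it is rigid and the unit generates locally. Monoidal morphisms also lift uniquely. Consequently, such a monoidal derivator determines Waldhausen $K$-theory as an $E_\infty$-ring spectrum. We give counterexamples when rationality or local generation is dropped.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\theequation}{\Alph{equation}}

How much of a homotopy theory must be kept in order to recover its $K$-theory? The triangulated homotopy category is not enough \cite{Sch}. Maltsiniotis \cite{Mal} proposed to keep the derivator, that is, the homotopy categories of all diagram categories. Muro \cite{Mur} proved that the resulting theory has the correct $K_0$ and $K_1$, but in higher degrees it can differ from Waldhausen's \cite{TV04,MR11}. Nevertheless, a derivator defined on all small categories retains a great deal. By a theorem of Renaudin \cite{Ren} it determines a presentable model, and it determines the colimit preserving functors between models up to homotopy. In particular it determines the $K$-theory spectrum of the compact objects.

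In geometry the categories come with a symmetric tensor product, and $K$-theory is an $E_\infty$-ring spectrum. The corresponding structure on a derivator is that of a \emph{monoidal derivator} \cite{Cis,CT,GPS}. It consists of a product with associativity, unit and symmetry constraints which satisfy Mac Lane's finite list of axioms. The $E_\infty$-structure on $K$-theory is instead built from a symmetric monoidal $\infty$-category, which involves infinitely many layers of coherence. These layers live in the higher homotopy groups of spaces of functors, and the axioms of a monoidal derivator say nothing about them. So there is no formal reason for a monoidal derivator to have a monoidal model, or for the model to be unique. Both statements are in fact false in general.

The main result of this paper is that, in characteristic zero, both are true for the tensor categories which locally look like modules over a ring. We call a monoidal derivator \emph{rigid} if it is stable and compactly generated and its compact objects are the dualizable ones. It is \emph{rational} if its groups of morphisms are $\Q$-vector spaces. It is \emph{locally monogenic} if the unit generates the compact objects at each point of the Balmer spectrum. Examples are the derived categories of all commutative differential graded (dg) $\Q$-algebras and of all quasi-compact quasi-separated derived $\Q$-schemes. Throughout the paper `monoidal' means `symmetric monoidal'. The derivator underlying a monoidal derivator is always assumed to come from a presentable $\infty$-category, but no such assumption is made on the product.

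\begin{thm}\label{A}
Every rigid, rational, locally monogenic monoidal derivator is monoidally equivalent to the derivator $\der\C{C}$ of a presentably monoidal stable $\infty$-category $\C{C}$.
\end{thm}

\begin{thm}\label{B}
Let $\C{C}$ and $\C{D}$ be presentably monoidal stable $\infty$-categories, and suppose that $\der\C{C}$ is rigid, rational and locally monogenic. Then the functor
$$\ho\Fun^{L,\otimes}(\C{C},\C{D})\To\Hom_!^{\otimes}(\der\C{C},\der\C{D}),$$
from colimit preserving monoidal functors to cocontinuous monoidal morphisms of derivators, is an equivalence of categories. In particular the model in Theorem \ref{A} is unique up to monoidal equivalence.
\end{thm}

No connectivity, boundedness or finite type hypothesis is needed. We obtain the following consequences.

\begin{cor}\label{K}
Waldhausen $K$-theory of compact objects defines a functor from rigid, rational, locally monogenic monoidal derivators, with isomorphism classes of cocontinuous monoidal morphisms, to the homotopy category of $E_\infty$-ring spectra.
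\end{cor}

\begin{cor}\label{R}\leavevmode
\begin{enumerate}
\item A dg $\Q$-algebra $A$ is quasi-isomorphic to a commutative one if and only if the derivator of $A$-modules has a monoidal structure with unit $A$.
\item Homotopy classes of maps between commutative dg $\Q$-algebras are in bijection with isomorphism classes of cocontinuous monoidal morphisms between their derivators. The same holds, contravariantly, for quasi-compact quasi-separated derived $\Q$-schemes.
\end{enumerate}
\end{cor}

In Remark \ref{moore} we show that Theorem \ref{A} fails without rationality. In Remark \ref{deligne} we show that Theorem \ref{B} fails without local generation by the unit. We do not treat the intermediate case of stacks with reductive stabilizers, and we make no claim about Maltsiniotis's own construction of $K$-theory.

The proofs have three steps. First, rigidity implies that the relevant homotopy groups of functor spaces are corepresented by the tensor powers of a single commutative bialgebra $L$ in the triangulated homotopy category. Second, local generation by the unit forces $L$ to be conilpotent, and we deduce that it is a free commutative algebra in that triangulated category. Third, freeness makes the homotopy groups into injective $\Gamma$-modules, so that all obstruction groups vanish.

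Each step adapts a known idea. The bialgebra is a derived version of the one in Tannakian reconstruction \cite[Chapter 9]{Maj}. Its freeness is a version of Leray's theorem, proved with the Eulerian idempotent as in \cite{Pat}. The obstruction theory is of the kind introduced by Robinson \cite{Rob}, and uses the $\Gamma$-modules of Pirashvili \cite{Pir}. The closest precedents for the statements are Anick's theorem on Hopf algebras up to homotopy \cite{Ani} and Drinfeld's on triangular quasi-Hopf deformations \cite{Dri}. They strictify commutativity in characteristic zero under a connectivity or a formal deformation hypothesis. Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW1,CPRW2} proved that the forgetful functor from commutative to associative dg $\Q$-algebras is faithful and injective on isomorphism classes at the level of homotopy categories. Corollary \ref{R} describes the objects and morphisms in its image.

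We use the basic theory of derivators, $\infty$-categories and operads freely. Our references are \cite{GPS} and \cite{HA}. Large spaces of functors are regarded as small in a bigger universe.

\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Monoidal derivators}

The derivator of a presentable $\infty$-category $\C{C}$ is given on small categories by $\der\C{C}(I)=\ho\Fun(I,\C{C})$. We write $\Fun^L$ for colimit preserving functors, and $\Hom_!(\der_1,\dots,\der_m;\der)$ for the category of morphisms $\der_1\times\dots\times\der_m\to\der$ which are cocontinuous in each variable. The next lemma is Renaudin's theorem in several variables; compare \cite[Appendix A]{CT}.

\begin{lem}\label{ren}
For presentable $\infty$-categories $\C{C}_1,\dots,\C{C}_m,\C{D}$ the natural functor
$$\ho\Fun^L(\C{C}_1\otimes\dots\otimes\C{C}_m,\C{D})\To\Hom_!(\der\C{C}_1,\dots,\der\C{C}_m;\der\C{D})$$
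is an equivalence.
\end{lem}

\begin{proof}
For $m=0$ both sides are $\ho\C{D}$. For $m=1$, write $\C{C}_1$ as the localization at a set of maps $S$ of the presheaves of spaces on an ordinary small category $I$ \cite{Dug}. The derivator of presheaves is freely generated by $I$ under colimits \cite[\S3]{Cis}, and Bousfield localization has its usual universal property among derivators \cite[Theorem 4.4]{Tab}. Hence both sides are the full subcategory of $\ho\Fun(I,\C{D})$ of diagrams whose extension to presheaves inverts $S$.

In general, the right hand side is the category of cocontinuous morphisms from $\der\C{C}_1$ to the derivator
$$I\mapsto\Hom_!(\der\C{C}_2,\dots,\der\C{C}_m;\der\Fun(I,\C{D})).$$
By induction this is the derivator of $\Fun^L(\C{C}_2\otimes\dots\otimes\C{C}_m,\C{D})$, and the case $m=1$ applies.
\end{proof}

\begin{defn}
A \emph{monoidal derivator} is a derivator $\der\C{C}$, with $\C{C}$ presentable, together with a product $\otimes$ in $\Hom_!(\der\C{C},\der\C{C};\der\C{C})$, a unit $\one$, and invertible associativity, unit and symmetry constraints satisfying the axioms of a symmetric monoidal category. Monoidal morphisms are strong and symmetric. A \emph{model} is a presentably monoidal $\infty$-category whose derivator is monoidally equivalent to the given one.
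\end{defn}

\begin{rem}\label{calc}
By Lemma \ref{ren} the product is a functor $\C{C}\times\C{C}\to\C{C}$ preserving colimits in each variable. The constraints are homotopy classes of natural equivalences, and the axioms are equations between homotopy classes.

From now on a \emph{transformation} is a homotopy class of natural transformations between functors of $\infty$-categories, and $\Nat(G,G')$ is the set of these. It is important that this is taken before passing to homotopy categories. Transformations can be composed, tensored and substituted into one another by the usual rules. Mac Lane's coherence theorem applies to them, so we omit the constraints from the notation. We write $\mu_m(X_1,\dots,X_m)=X_1\otimes\dots\otimes X_m$, with $\mu_0=\one$.
\end{rem}

Suppose that $\C{C}$ is stable. Then $\C{T}=\ho\C{C}$ is a tensor triangulated category with coproducts. We denote its groups of morphisms by $[X,Y]$ and its subcategory of compact objects by $\C{T}^c$.

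\begin{defn}
A stable monoidal derivator is \emph{rigid} if $\C{T}$ is compactly generated and $\C{T}^c$ is the subcategory of dualizable objects. It is \emph{rational} if all groups $[X,Y]$ are $\Q$-vector spaces. A rigid monoidal derivator is \emph{locally monogenic} if $\C{T}^c=\thick(\one,\C{P})$ for every prime thick tensor ideal $\C{P}\subset\C{T}^c$.
\end{defn}

\begin{lem}\label{cover}
A rigid monoidal derivator is locally monogenic if and only if for each compact $X$ there are compact $Y_1,\dots,Y_r$ such that $Y_1\otimes\dots\otimes Y_r=0$ and $X\in\thick(\one,Y_i)$ for all $i$.
\end{lem}

\begin{proof}
The condition is sufficient because every prime contains some $Y_i$. Conversely, consider the finite tensor products of compact objects $Y$ with $X\in\thick(\one,Y)$. If none of them is zero, then some prime $\C{P}$ contains none of them \cite[Lemma 2.2]{Bal}. Therefore $X\notin\thick(\one,\C{P})$.
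\end{proof}

\begin{exm}\label{schemes}
If $\one$ is a compact generator then $\C{T}^c=\thick(\one)$, and the monoidal derivator is rigid and locally monogenic.

The same conclusion holds for quasi-coherent sheaves on a quasi-compact quasi-separated derived scheme. Take a finite affine cover $U_1,\dots,U_r$. The restriction of a perfect complex $X$ to $U_i$ is in $\thick(\C{O}_{U_i})$. By the Thomason--Neeman localization theorem \cite{Nee}, $X\in\thick(\one,Y_i)$ for a perfect complex $Y_i$ which vanishes on $U_i$. The tensor product of the $Y_i$ is zero.
\end{exm}

\section{The bialgebra of a rigid monoidal derivator}

In this section $\der\C{C}$ is a rigid monoidal derivator. We consider the functor
$$\Psi\colon\C{C}\To\Fun^L(\C{C},\C{C}),\qquad\Psi(N)=N\otimes-.$$
Its target is the $\infty$-category of exact functors from compact objects to $\C{C}$, where limits and colimits are computed pointwise. For compact $X$ the functor $-\otimes X$ is exact, and it preserves products because $X$ is dualizable in $\C{T}$. Hence $\Psi$ preserves limits and colimits, and it has a left adjoint $\Lambda$.

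\begin{defn}
We put $L=\Lambda(\id_{\C{C}})$, and we denote the unit of the adjunction by
$$\rho_X\colon X\To L\otimes X.$$
Tensoring $m$ copies of $\rho$ we obtain a transformation $\rho_m\colon\mu_m\to L^{\otimes m}\otimes\mu_m$.
\end{defn}

\begin{prop}\label{rep}
Let $F\colon\der\C{C}\to\der\C{D}$ be a cocontinuous monoidal morphism to a stable monoidal derivator. For all $N$ in $\C{D}$ and $m\geq0$ the map
$$[F(L)^{\otimes m},N]\To\Nat(F\mu_m,N\otimes F\mu_m),\qquad\varphi\mapsto(\varphi\otimes1)F(\rho_m),$$
is bijective.
\end{prop}

\begin{proof}
We begin with $F=\id$. Tensoring $\rho$ with a variable $M$ gives a transformation $M\otimes X\to L\otimes M\otimes X$ in two variables. Its adjoint is a transformation $\theta\colon\Lambda\Psi\to L\otimes-$ between colimit preserving endofunctors of $\C{C}$. If $M$ is compact then $\theta_M$ induces the bijection
$$[L\otimes M,N]\cong[L,M^\vee\otimes N]\cong\Nat(\id,M^\vee\otimes N\otimes-)\cong\Nat(\Psi M,\Psi N).$$
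Hence $\theta$ is an equivalence.

Since $\Lambda$ and $\Psi$ preserve colimits, they remain adjoint after applying $\Fun^L(\C{E},-)$ for any presentable $\C{E}$. So for $G,G'$ in $\Fun^L(\C{E},\C{C})$, composition with $\rho$ is a bijection
$$\Nat(L\otimes G,G')\cong\Nat(G(Y)\otimes X,\,G'(Y)\otimes X).$$
On the right we have transformations in the two variables $Y$ and $X$. In particular
$$\Nat(L^{\otimes(j+1)}\otimes\mu_{m-j-1},N\otimes\mu_{m-j-1})\cong\Nat(L^{\otimes j}\otimes\mu_{m-j},N\otimes\mu_{m-j})$$
for $0\leq j<m$. The composite of these bijections is the map in the statement.

For general $F$, let $U$ be its right adjoint. The projection map $UN\otimes X\to U(N\otimes FX)$ is an equivalence for dualizable $X$. Transformations out of $\mu_m$ can be computed after restricting all variables to compact objects. Therefore
\begin{align*}
[F(L^{\otimes m}),N]&\cong[L^{\otimes m},UN]\cong\Nat(\mu_m,UN\otimes\mu_m)\\
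&\cong\Nat(\mu_m,U(N\otimes F\mu_m))\cong\Nat(F\mu_m,N\otimes F\mu_m),
\end{align*}
and this is again the stated map.
\end{proof}

We put $u=\rho_{\one}\colon\one\to L$. By Proposition \ref{rep} there are unique morphisms $\nabla\colon L\otimes L\to L$, $\varepsilon\colon L\to\one$ and $\Delta\colon L\to L\otimes L$ in $\C{T}$ such that
\begin{equation}\label{ops}
(\nabla\otimes1)\rho_2=\rho_{X_1\otimes X_2},\qquad(\varepsilon\otimes1)\rho=\id,\qquad(\Delta\otimes1)\rho=(1\otimes\rho)\rho.
\end{equation}

\begin{lem}
These morphisms make $L$ a commutative bialgebra in $\C{T}$.
\end{lem}

\begin{proof}
Each axiom is an equation between morphisms out of some $L^{\otimes m}$, so it can be checked on the corresponding transformations. Both bracketings of the triple product correspond to $\rho_{X_1\otimes X_2\otimes X_3}$, by naturality of $\rho$ with respect to the associativity constraint. Commutativity and the unit law follow in the same way from the other constraints. Both iterated coproducts correspond to $(1\otimes1\otimes\rho)(1\otimes\rho)\rho$, and both $(\varepsilon\otimes1)\Delta$ and $(1\otimes\varepsilon)\Delta$ correspond to $\rho$. Finally, $\Delta$ and $\varepsilon$ are algebra morphisms because $(1\otimes\rho)\rho$ and the identity are compatible with tensor products and with the unit.
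\end{proof}

\begin{defn}\label{gamma}
Let $\Gamma$ be the category of pointed sets $m_+=\{*,1,\dots,m\}$, $m\geq0$. A \emph{$\Gamma$-module} is a contravariant functor from $\Gamma$ to abelian groups. We call it \emph{injective} if it takes values in $\Q$-vector spaces and is an injective object among such functors.

For $F$ and $N$ as in Proposition \ref{rep} we define a $\Gamma$-module by
$$M_{F,N}(m)=\Nat(F\mu_m,N\otimes F\mu_m).$$
Given $f\colon m_+\to n_+$ and a transformation $\eta$ in the variables $Y_1,\dots,Y_n$, we obtain $f^*\eta$ by substituting $Y_j=\bigotimes_{f(i)=j}X_i$ and tensoring with the identity of $FX_i$ for each $i$ with $f(i)=*$.
\end{defn}

\begin{rem}\label{loday}
An augmented commutative algebra $B$ defines a covariant functor $m_+\mapsto B^{\otimes m}$. A map $f$ acts by multiplying the factors in each fibre $f^{-1}(j)$ and applying the augmentation to the factors sent to $*$. By \eqref{ops} and the definition of $u$, Proposition \ref{rep} is an isomorphism of $\Gamma$-modules
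$$M_{F,N}(m)\cong[F(L)^{\otimes m},N].$$
\end{rem}

\section{Leray's theorem in a triangulated category}

In this section $\der\C{C}$ is rigid, rational and locally monogenic. We put $\pi=\id_L-u\varepsilon$ and
$$\bar\rho=(\pi\otimes1)\rho=\rho-u\otimes1.$$
Let $\bar\rho^{(n)}_X\colon X\to L^{\otimes n}\otimes X$ be the composite of the maps $1\otimes\bar\rho_X\colon L^{\otimes j}\otimes X\to L^{\otimes(j+1)}\otimes X$ for $0\leq j<n$. Let $\bar\Delta^{(n)}\colon L\to L^{\otimes n}$ be the iterated coproduct followed by $\pi^{\otimes n}$. Then
\begin{equation}\label{iter}
\bar\rho^{(n)}=(\bar\Delta^{(n)}\otimes1)\rho.
\end{equation}

\begin{lem}\label{unip}
For each compact $X$ there is an $n$ such that $\bar\rho^{(n)}_X=0$.
\end{lem}

\begin{proof}
The objects of $\C{T}$ with this property form a thick subcategory $\C{U}$. Only closure under extensions needs a proof. Let $X\to Y\to Z$ be part of an exact triangle, with $\bar\rho_X^{(a)}=0$ and $\bar\rho_Z^{(b)}=0$. Then $\bar\rho_Y^{(b)}$ factors through $L^{\otimes b}\otimes X\to L^{\otimes b}\otimes Y$. This map is killed by $1\otimes\bar\rho_Y^{(a)}$, so $\bar\rho_Y^{(a+b)}=0$.

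Now let $X$ be compact and choose $Y_1,\dots,Y_r$ as in Lemma \ref{cover}. Finite localization away from $Y_i$ gives an exact triangle
$$e_i\To\one\To f_i\To\Sigma e_i,$$
where $e_i$ belongs to the localizing tensor ideal generated by $Y_i$ and $f_i\otimes-$ is the localization functor which kills this ideal \cite[Theorem 4.1]{BF}. By naturality, $\bar\rho\colon f_i\to L\otimes f_i$ vanishes on $\one\to f_i$. Its target is local, so it is zero. By \eqref{ops}, $\bar\rho$ is then zero on every $f_I=\bigotimes_{i\in I}f_i$.

We have $e_1\otimes\dots\otimes e_r=0$, since $Y_1\otimes\dots\otimes Y_r=0$. Hence $X$ is in the thick subcategory generated by the objects $f_I\otimes X$ with $I\neq\varnothing$. For $i\in I$,
$$f_I\otimes X\in\thick(f_I,f_I\otimes Y_i)=\thick(f_I)\subset\C{U}.$$
Therefore $X\in\C{U}$.
\end{proof}

\begin{lem}\label{conil}
For each $x\colon K\to L$ with $K$ compact there is an $n$ such that $\bar\Delta^{(n)}x=0$.
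\end{lem}

\begin{proof}
Consider the sequence
$$\id=\Psi(\one)\To\Psi(L)\To\Psi(L^{\otimes2})\To\cdots$$
in $\ho\Fun^L(\C{C},\C{C})$ given by the transformations $1\otimes\bar\rho$. Its mapping telescope vanishes on every compact object by Lemma \ref{unip}, so it is zero. The functor $\Lambda$ preserves telescopes. As $K$ is compact, the composite
$$K\stackrel{x}\To L=\Lambda(\id)\To\Lambda\Psi(L^{\otimes n})$$
is zero for some $n$. Following the second arrow by the counit $\Lambda\Psi(L^{\otimes n})\to L^{\otimes n}$ we obtain the adjoint of $\bar\rho^{(n)}$, which is $\bar\Delta^{(n)}$ by \eqref{iter}.
\end{proof}

The category $\C{T}$ is $\Q$-linear, has coproducts, and its idempotents split. So each object $P$ generates a free commutative algebra $\Sym(P)=\bigoplus_{w\geq0}\Sym^w(P)$ in $\C{T}$, augmented by the projection onto $w=0$.

\begin{prop}\label{leray}
There is an isomorphism of augmented algebras $L\cong\Sym(P)$ for some object $P$ of $\C{T}$.
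\end{prop}

\begin{proof}
The classical proof uses infinite sums, which do not make sense in $\C{T}$. We first run it in an abelian category, and then lift the generators to $\C{T}$ by a telescope.

Let $\C{A}$ be the Grothendieck category of additive functors from $(\C{T}^c)^{\mathrm{op}}$ to abelian groups, with the Day convolution product. The restricted Yoneda functor $h\colon\C{T}\to\C{A}$ is homological and monoidal, preserves coproducts and reflects isomorphisms \cite[Appendix A]{BKS}. Thus $H=h(L)$ is a commutative bialgebra in $\C{A}$. By Lemma \ref{conil} it is the increasing union of the kernels of the $\bar\Delta^{(n)}$. Hence, for any algebra $B$ in $\C{A}$, power series can be evaluated in the convolution algebras $\Hom(H,B)$ and $\Hom(H\otimes H,B)$ on the elements which vanish on the unit.

Let $e=\log_*(\id_H)$. The product $\nabla$ is the convolution of the commuting elements $\id\otimes\varepsilon$ and $\varepsilon\otimes\id$, and it is a coalgebra morphism. Taking logarithms we get
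\begin{equation}\label{inf}
e\nabla=e\otimes\varepsilon+\varepsilon\otimes e.
\end{equation}
We also have $eu=0$ and $\varepsilon e=0$. Therefore $e\circ e^{*w}=0$ for $w\neq1$, and the formula $\id=\sum_we^{*w}/w!$ shows that $e$ is idempotent.

Let $V$ be the image of $e$, and let $\varphi\colon\Sym(V)\to H$ be the algebra morphism which extends the inclusion. Let $\sigma\colon H\to\Sym(V)$ be the convolution exponential of $e\colon H\to V\subset\Sym(V)$. It is an algebra morphism by \eqref{inf}, and $\varphi\sigma=\exp_*(e)=\id$. The algebra endomorphism $\sigma\varphi$ is the identity on $V$ modulo $\Sym^{\geq2}(V)$. So the idempotent $\id-\sigma\varphi$ maps $\Sym^{\geq w}(V)$ to $\Sym^{\geq w+1}(V)$ for all $w$, and it must be zero. Hence $\varphi$ is an isomorphism.

Since $L$ is commutative, $\psi=\nabla\Delta$ is an algebra endomorphism of $L$. On $H$ we have $\psi e=\log_*(\psi)=\log_*(\id*\id)=2e$. Thus $\psi$ acts on $\Sym^w(V)$ as multiplication by $2^w$. Let $L'$ be the telescope in $\C{T}$ of
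$$L\stackrel{\psi-2}\To L\stackrel{\psi-2}\To L\To\cdots,$$
and choose an exact triangle $P\to L\to L'\to\Sigma P$. The morphism $h(L)\to h(L')$ is the projection onto $\bigoplus_{w\neq1}\Sym^w(V)$. Therefore $h(P)\to H$ is an isomorphism onto $V$. The induced algebra morphism $\Sym(P)\to L$ becomes $\varphi$ after applying $h$, so it is an isomorphism. Finally, $\varepsilon(\psi-2)=-\varepsilon$, so $\varepsilon$ factors through $L'$ and vanishes on $P$.
\end{proof}

\begin{prop}\label{inj}
The $\Gamma$-modules $M_{F,N}$ of Definition \ref{gamma} are injective.
\end{prop}

\begin{proof}
The target of $F$ is rational, since the endomorphisms of its unit form a $\Q$-algebra. By Proposition \ref{leray}, $F(L)\cong\Sym(P')$ with $P'=F(P)$. Write $\Q^m=\Q[m_+]/\Q[*]$. Then $F(L)^{\otimes m}\cong\Sym(P'\otimes\Q^m)$ naturally in $m_+$, and Remark \ref{loday} gives
$$M_{F,N}(m)\cong\prod_{w\geq0}\Hom_\Q\bigl((\Q^m)^{\otimes w},W_w\bigr)^{\Sigma_w},\qquad W_w=[(P')^{\otimes w},N].$$
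The functor $(\Q^m)^{\otimes w}$ is a direct summand of $\Q[m_+]^{\otimes w}=\Q[\Gamma(w_+,m_+)]$. So the $w^{\text{th}}$ factor is a direct summand of
$$J(m)=\Hom_\Q(\Q[\Gamma(w_+,m_+)],W_w).$$
By Yoneda's lemma $\Hom(M,J)=\Hom_\Q(M(w),W_w)$, which is exact in $M$. Hence $J$ is injective. Summands and products of injectives are injective.
\end{proof}

\section{Operads with injective homotopy groups}

Our operads have one colour and operations in all arities $m\geq0$. The terminal object in the $\infty$-category of operads in spaces is $E_\infty$. Its rational chains are quasi-isomorphic to the operad $\Com$, with $\Com(m)=\Q$ for all $m$.

Let $\C{O}$ be an operad whose spaces are connected and simple, and let $s\geq1$. The partial compositions induce homomorphisms
$$\pi_s\C{O}(m)\oplus\pi_s\C{O}(n)\To\pi_s\C{O}(m+n-1).$$
Together with the permutations they make $\pi_s\C{O}$ a $\Gamma$-module. The first component corresponds to the map of pointed sets which identifies $n$ elements to one. The second corresponds to the map which sends the other $m-1$ elements to $*$. In the same way, rational $\Gamma$-modules are the same as infinitesimal bimodules over $\Com$, which are the coefficients for derivations of this operad.

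Let $R\to\Com$ be a resolution which is free as a graded operad on non-negatively graded generators. For a rational $\Gamma$-module $M$ we denote by $H^i(\Com;M)$ the cohomology of the complex of derivations $R\to M$. Thus $H^0$ consists of the derivations $\Com\to M$. The following lemma is a consequence of the known computation of the cotangent complex of $\Com$ \cite{Hoa,HH}. We include a direct proof.

\begin{lem}\label{aq}
If $M$ is injective then $H^i(\Com;M)=0$ for $i>0$. Moreover, every derivation $\Com\to M$ is inner, that is, of the form $\mu\mapsto a\circ\mu-\sum_j\mu\circ_ja$ for some $a\in M(1)$.
\end{lem}

\begin{proof}
The operad $R$ is spanned by rooted trees whose vertices are labelled by generators. The infinitesimal $R$-bimodule $\Omega_R$ which corepresents derivations is spanned by such trees with a marked vertex. Let $E_R$ be the free infinitesimal bimodule on one generator of arity $1$. It is spanned by trees with a marked edge, where the root and the leaves count as edges. Let $t_R(m)=R(m)\otimes\Q^m$ be the span of trees with a marked leaf. There are chain maps
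$$0\To\Omega_R\To E_R\To t_R\To0.$$
The first one is the universal inner derivation. It sends a vertex to its outgoing edge minus the sum of its incoming edges. The second one sends an edge to the sum of the leaves above it. Every edge is either a leaf or the outgoing edge of exactly one vertex, so the sequence is exact for each tree. It stays exact on taking coinvariants for the automorphisms of trees, because we work over $\Q$.

The homology of $E_R(m)$ is $E(m)=\Q[\Gamma(m_+,1_+)]$ and that of $t_R(m)$ is $\Q^m$. Both are concentrated in degree $0$, and the first surjects onto the second. Hence the homology of $\Omega_R$ is a submodule $Z\subset E$ in degree $0$.

Let $\Omega$ be obtained from $\Omega_R$ by extension of scalars along $R\to\Com$. Filtering by the degree of the marked vertex we see that $\Omega_R\to\Omega$ is a quasi-isomorphism. The complex of derivations is $\Hom(\Omega,M)$. As $M$ is injective, its cohomology is $\Hom(Z,M)$ in degree $0$, and this is a quotient of $\Hom(E,M)=M(1)$.
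\end{proof}

\begin{prop}\label{obs}
Let $\C{O}$ be an operad whose spaces are connected and simple. Suppose that $\pi_s\C{O}$ is an injective $\Gamma$-module for all $s\geq1$. Then $\Map(E_\infty,\C{O})$ is non-empty and connected, and the conjugation action of $\C{O}(1)$ induces a surjection
$$\pi_1\C{O}(1)\To\pi_1\Map(E_\infty,\C{O}).$$
\end{prop}

\begin{proof}
Truncation of spaces preserves products, so $\C{O}$ is the limit of a tower of operads $\tau_{\leq s}\C{O}$, with $\tau_{\leq0}\C{O}=E_\infty$. The fibre of
\begin{equation}\label{tower}
\Map(E_\infty,\tau_{\leq s}\C{O})\To\Map(E_\infty,\tau_{\leq s-1}\C{O})
\end{equation}
over a map $\gamma$ is $\Map(E_\infty,\C{K})$, where $\C{K}$ is the pull-back of $\tau_{\leq s}\C{O}$ along $\gamma$. Each $\C{K}(m)$ is an Eilenberg--Mac Lane space $K(M(m),s)$, with $M=\pi_s\C{O}$.

Let $\C{E}$ be the truncation $\tau_{\leq s}$ of the rational chain operad of $\C{K}$. By the Hurewicz theorem its homology is $\Com$ in degree $0$ and $M$ in degree $s$. Moreover, the map of operads $\C{K}\to\Omega^\infty\C{E}$ identifies $\C{K}(m)$ with the component of $1\in\Q=H_0\C{E}(m)$. By adjunction, $\Map(E_\infty,\C{K})$ is the space of homotopy sections of the map of dg operads $\C{E}\to\Com$.

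We take $\C{E}$ to be concentrated in degrees $0,\dots,s$. Then the $s$-cycles form a square-zero ideal $\Sigma^sM\subset\C{E}$, on which $\C{E}$ acts through $\Com$, and $\C{E}/\Sigma^sM\to\Com$ is a surjective quasi-isomorphism. Lift $R\to\Com$ to a map $R\to\C{E}/\Sigma^sM$. We have to compute the space of its lifts to $\C{E}$.

A lift exists as a map of graded operads, since $R$ is free. Its failure to commute with the differentials is a cocycle in the complex of derivations. The lift can be corrected if and only if the class of this cocycle in $H^{s+1}(\Com;M)$ vanishes. In that case the space of lifts is a torsor under the space of derivations $R\to\Sigma^sM$, so its $j^{\text{th}}$ homotopy group is $H^{s-j}(\Com;M)$.

By Lemma \ref{aq}, the fibres of \eqref{tower} are therefore non-empty and $(s-1)$-connected. Hence the limit of the tower is non-empty and connected, and it has the fundamental group of the stage $s=1$. This is the group of derivations $\Com\to\pi_1\C{O}$, where a loop of operad maps corresponds to the family of loops that it traces in the spaces $\C{O}(m)$. Conjugation by a loop $a$ in $\C{O}(1)$ traces the inner derivation defined by $a$, and every derivation is inner by Lemma \ref{aq}.
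\end{proof}

\section{Proofs of the main results}

We use the following identification. If $G$ is a functor to a stable $\infty$-category, then $\pi_j\Map(G,G)=\Nat(G,\Sigma^{-j}G)$ for $j\geq1$, at any base point. This is compatible with composition with exact functors on either side. In a stable monoidal derivator we also have $\Sigma^{-j}G\cong(\Sigma^{-j}\one)\otimes G$. This isomorphism is compatible with the constraints, since they are transformations between functors which are exact in each variable.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\der\C{C}$ be the given monoidal derivator. Let $\End(\C{C})$ be the endomorphism operad of $\C{C}$ among presentable $\infty$-categories. Its space of arity $m$ is the maximal $\infty$-groupoid in $\Fun^L(\C{C}^{\otimes m},\C{C})$. A presentably monoidal structure on $\C{C}$ is a map $E_\infty\to\End(\C{C})$.

By Mac Lane's coherence theorem, the operad in groupoids presented by the constraints and axioms of a symmetric monoidal category has contractible spaces. By Lemma \ref{ren}, a monoidal structure on $\der\C{C}$ is therefore the same as a map
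$$\gamma\colon E_\infty\To\tau_{\leq1}\End(\C{C}),$$
and homotopic maps give equivalent monoidal derivators. We must lift $\gamma$ to $\End(\C{C})$.

Let $\C{O}$ be the pull-back of $\End(\C{C})$ along $\gamma$. The space $\C{O}(m)$ is the universal cover of the component of $\mu_m$. For $s\geq2$,
$$\pi_s\C{O}(m)=\pi_{s-1}\Map(\mu_m,\mu_m)=M_{\id,N}(m),\qquad N=\Sigma^{1-s}\one.$$
Partial composition in $\End(\C{C})$ is substitution of functors. On homotopy groups, varying the outer functor substitutes a tensor product into a transformation, and varying the inner functor tensors a transformation with identities. So this is an isomorphism of $\Gamma$-modules. These modules are injective by Proposition \ref{inj}. Proposition \ref{obs} gives a map $E_\infty\to\C{O}$, which is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A monoidal transformation is invertible on dualizable objects, and these generate $\C{C}$. Hence both categories in the statement are groupoids.

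Let $F\colon\C{C}\to\C{D}$ be a colimit preserving functor. Let $\End(F)$ be its endomorphism operad for Day convolution \cite[\S2.2.6]{HA},
$$\End(F)(m)=\Map\bigl(FX_1\otimes\dots\otimes FX_m,\,F(X_1\otimes\dots\otimes X_m)\bigr),$$
where the mapping space is taken between functors of $m$ variables. A lax monoidal structure on $F$ is a map $E_\infty\to\End(F)$. By Lemma \ref{ren}, a monoidal structure on the morphism of derivators $\der F$ is a map $\gamma\colon E_\infty\to\pi_0\End(F)$ whose values are classes of equivalences. Let $\C{O}_\gamma\subset\End(F)$ be the suboperad of the components chosen by $\gamma$. Then the fibre over $F$ of the forgetful map
\begin{equation}\label{forget}
\Fun^{L,\otimes}(\C{C},\C{D})\To\Fun^L(\C{C},\C{D})^{\simeq}
\end{equation}
is $\coprod_\gamma\Map(E_\infty,\C{O}_\gamma)$.

The space $\C{O}_\gamma(m)$ is equivalent to a component of the loop space $\Map(F\mu_m,F\mu_m)$, so it is connected and simple. As in the previous proof,
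$$\pi_s\C{O}_\gamma\cong M_{F,N},\qquad N=\Sigma^{-s}\one,\quad s\geq1,$$
as $\Gamma$-modules. By Propositions \ref{inj} and \ref{obs}, each $\Map(E_\infty,\C{O}_\gamma)$ is non-empty and connected.

Non-emptiness and Lemma \ref{ren} show that the functor in the statement is essentially surjective. To see that it is full, take monoidal functors $F,F'$ and a monoidal isomorphism $\der F\cong\der F'$. Lift it to an equivalence of the underlying functors, and transport the monoidal structure of $F'$ to $F$. We obtain two points of the same $\Map(E_\infty,\C{O}_\gamma)$, and a path between them makes the equivalence monoidal.

Finally, the boundary map of the fibration \eqref{forget},
$$\pi_2\bigl(\Fun^L(\C{C},\C{D})^{\simeq},F\bigr)=\pi_1\C{O}_\gamma(1)\To\pi_1\Map(E_\infty,\C{O}_\gamma),$$
is induced by conjugation. It is surjective by Proposition \ref{obs}. So \eqref{forget} is injective on fundamental groups, and the functor is faithful by Lemma \ref{ren}.

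A monoidal equivalence between the derivators of two models thus lifts to a monoidal functor, which is an equivalence by Lemma \ref{ren}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{K}]
By Theorems \ref{A} and \ref{B}, the category of monoidal derivators in the statement is equivalent to the homotopy category of their models. Monoidal functors preserve dualizable objects, so they restrict to the monoidal stable $\infty$-categories of compact objects. Waldhausen $K$-theory is a lax monoidal functor from small stable $\infty$-categories to spectra \cite{BGT}. It therefore takes monoidal $\infty$-categories functorially to $E_\infty$-ring spectra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{R}]
In (1) the condition is clearly necessary. Conversely, a monoidal structure with unit $A$ is rigid, rational and locally monogenic by Example \ref{schemes}, so it has a model. The endomorphisms of the unit of a monoidal stable $\infty$-category form an $E_\infty$-ring. Hence $A$ underlies a rational $E_\infty$-ring, and these are equivalent to commutative dg $\Q$-algebras \cite[\S7.1.4]{HA}.

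For (2), maps of $E_\infty$-rings are the same as colimit preserving monoidal functors between their $\infty$-categories of modules \cite[\S4.8.5]{HA}. The analogous statement for quasi-compact quasi-separated derived $\Q$-schemes and quasi-coherent sheaves is Tannaka duality \cite[\S9.6]{SAG}. Now apply Theorem \ref{B} and Example \ref{schemes}.
\end{proof}

Local generation by the unit has only been used in Lemma \ref{unip}. So Theorems \ref{A} and \ref{B} hold for all rigid rational monoidal derivators which satisfy the conclusion of that lemma. We finish by showing that neither this hypothesis nor rationality can simply be removed.

\begin{rem}\label{moore}
Let $p$ be an odd prime. Burklund \cite{Bur} proved that the Moore spectrum $\mathbb{S}/p^{n+1}$ has an $E_n$-ring structure. Take $A=\mathbb{S}/p^5$ with an $E_4$-structure. Then $\Mod_A$ is $E_3$-monoidal \cite[\S4.8.5]{HA}. The spaces of the operad $E_3$ are simply connected, so we obtain a map
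$$E_\infty=\tau_{\leq1}E_3\To\tau_{\leq1}\End(\Mod_A).$$
Thus $\der\Mod_A$ is a monoidal derivator whose unit $A$ is a compact generator.

This monoidal derivator has no model. A model would give the spectrum $A$ an $E_\infty$-ring structure. A rationally trivial $E_\infty$-ring is $K(1)$-acyclic \cite{MNN}, whereas $K(1)_*(\mathbb{S}/p^5)\neq0$.
\end{rem}

\begin{rem}\label{deligne}
The framed cobordism $\infty$-category $\mathrm{Bord}_1$ is the free monoidal $\infty$-category on a dualizable object $V$ \cite{Har}. Its mapping spaces are products of a finite set of matchings with the free $E_\infty$-space on $BS^1$. Let $\C{F}$ be the $\infty$-category of presheaves of rational complexes on $\mathrm{Bord}_1$. The endomorphisms of its unit form the free commutative dg algebra
$$B=\Q[t_0,t_1,t_2,\dots],\qquad|t_i|=2i.$$
Consequently, any dualizable object $X$ of a rational presentably monoidal stable $\infty$-category has invariants $t_i(X)\in\pi_{2i}\End(\one)$, which are preserved by exact monoidal functors. They are the components of the $S^1$-equivariant dimension of To\"en and Vezzosi \cite{TV15}.

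Let $k=\Q(t)$ and $A=k[x]/(x^2)$, with $|x|=2$. For $\lambda\in\{0,1\}$ we put $\C{C}_\lambda=\C{F}\otimes_BA$, where $t_0\mapsto t$, $t_1\mapsto\lambda x$ and $t_i\mapsto0$ for $i\geq2$. Both $\der\C{C}_0$ and $\der\C{C}_1$ are rigid and rational.

The mapping spectra between tensor products of copies of $V$ and $V^\vee$ are finite free $A$-modules. In $\ho\C{C}_\lambda$ the retracts of finite sums of these objects form Deligne's category $\operatorname{Rep}(GL_t)$ over $k$. This category is semisimple, and its simple objects have endomorphism ring $k$ \cite[\S10]{Del}. So $\C{C}_\lambda$ is $A$-linearly a product of copies of $\Mod_A$, one for each simple object. An $A$-multilinear functor on $\C{C}_\lambda$ is then a matrix of $A$-modules, and the iterated tensor products have finite free entries.

The functor $\pi_0$ is a monoidal equivalence from the homotopy category of finite free $A$-modules to finite dimensional $k$-vector spaces. Hence the product of $\C{C}_\lambda$ and the homotopy classes of its constraints are determined by $\operatorname{Rep}(GL_t)$, and do not depend on $\lambda$. We obtain a monoidal equivalence
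$$\der\C{C}_0\simeq\der\C{C}_1$$
which sends $V$ to $V$. It does not lift to a monoidal functor, because $t_1(V)=0$ in $\C{C}_0$ and $t_1(V)=x\neq0$ in $\C{C}_1$.
\end{rem}

\end{document}
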